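\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the algorithmic thresholds for tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Arous, Gheissari and Jagannath proved that Langevin dynamics and gradient descent, started uniformly on a hemisphere, find a spike of degree $k$ planted in a spherical spin glass in order one time. It suffices that the signal-to-noise ratio be $N^\alpha$ with $\alpha>(k-2)/2$ if $k>2$, or a large constant if $k<2$. We give a short, self-contained proof that treats all degrees and all temperatures at once, and uses only two derivatives of the noise. The dynamics with and without the spike are driven by the same random rotations, and a single barrier then carries the correlation from the equator to the pole. We also give short proofs of their theorems on general initial data and on failure below the threshold.
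\end{abstract}

\maketitle

\section{Introduction}

A local search in a high-dimensional random landscape begins almost orthogonal to the signal it is meant to find. The pull of the signal is weak there, and the hard part of the analysis is to show that the noise does not cancel it. We show that for \emph{tensor principal component analysis} (PCA) this takes one application of Gronwall's inequality.

In tensor PCA \cite{MR14} one observes $\lambda\sqrt N\,v^{\otimes k}+G$, where $v\in\R^N$ is an unknown unit vector, $G$ is a $k$-tensor of independent standard Gaussians, and $\lambda$ is the \emph{signal-to-noise ratio}. The maximum likelihood estimator of $v$ maximizes the associated form of degree $k$ over the sphere.

For $k=2$ this is an eigenvector computation, with a transition at $\lambda$ of order one \cite{BBP05,Pec06}. For $k\geq3$ a large constant $\lambda$ is still enough statistically \cite{MR14}, but the known efficient methods need $\lambda$ of order $N^{(k-2)/4}$ \cite{MR14,HSS15}, and the expected number of critical points of the likelihood is exponentially large \cite{BMMN19}.

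Ben Arous, Gheissari and Jagannath \cite{BGJ20} studied Langevin dynamics and gradient descent for this problem within a wider class of landscapes. On the sphere $\cS^N\subset\R^N$ of radius $\sqrt N$, let
\begin{equation}\label{eq:H}
H(x)=H_0(x)-N\lambda\,m(x)^k,\qquad m(x)=\frac{x_1}{\sqrt N}\,.
\end{equation}
Here $k\geq1$ is real, $m$ is the \emph{correlation} with the spike $e_1$, and $H_0$ is a centered Gaussian field with
\[
\E\,H_0(x)H_0(y)=N\xi\big((x,y)/N\big),\qquad \xi(t)=\sum_p a_p^2t^p,\qquad \xi(1+\eta)<\infty\ \text{ for some }\eta>0.
\]
Tensor PCA is the case $\xi(t)=t^k$. (For $m<0$ and non-integer $k$, read $m^k$ as $|m|^k$ or as $-|m|^k$; the choice plays no role.) Their main theorem says that from a uniform start on the upper hemisphere, the dynamics recovers the spike in order one time once $\lambda$ is above the scale $N^{(k-2)/2}$ and above a large constant.

The proof in \cite{BGJ20} builds on the bounding flows method of \cite{BGJ20b}. It expands the drift of $m$ in a stochastic Taylor series whose order grows as the threshold is approached, so it needs bounds on arbitrarily many derivatives of $H_0$. The expansion is closed by two bootstrap arguments, one for $k>2$ and one for $k<2$. Its hypothesis is then checked for the uniform start by a time discretization and a lower bound on $|\nabla H_0|$ along the flow. The same method underlies the extensions to several spikes in \cite{BGP24a,BGP24b}. None of these steps is needed in our proof of the main theorem, which occupies Sections~\ref{sec:prelim} and~\ref{sec:recovery}.

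We instead compare the dynamics with a copy from which the spike has been removed. This strategy is not new. The closest work is that of Khoury \cite{Kho26}, who couples the two trajectories by parallel transport, controls the second by rotational symmetry, and transfers the estimate by a Lipschitz bound. He uses this both to confine the dynamics to the equator and to amplify a small correlation after a restart. Before that, Das and Schramm \cite{DS26} compared the two dynamics by a change of measure, and Wei, Damian and Lee \cite{WDL26} coupled Langevin dynamics to spherical Brownian motion. These three papers study algorithms based on time averages, for integer $k$ and at positive temperature. Auxiliary trajectories were used earlier for randomly initialized phase retrieval \cite{CCFM19}, and the isotropy of the gradient along the spike-free dynamics already appears in \cite[Section~6.1]{BGJ20}.

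Our contribution is a form of the comparison that yields the whole theorem of \cite{BGJ20} with very little work. Three choices make it short. First, we write the Brownian term as a random rotation, which is linear in the position. The coupling then needs no geometry, and gradient descent is a special case. (This description of spherical Brownian motion is classical; see \cite{PW83} for the two-sphere, and \cite{PP15} for couplings at deterministic distance.) Second, the spike-free path enters only through a time integral, so moments at fixed times suffice. Third, one barrier serves for every $k\geq1$ and runs all the way to correlation $1-\eps$, with no separate passage from weak to strong recovery.

\section{Statements of main results}

For an inverse temperature $\beta\in(0,\infty]$, let $X_t$ be the process on $\cS^N$ with generator
\[
L=\Delta-\beta\langle\nabla H,\nabla\,\cdot\,\rangle\quad\text{if }\beta<\infty,\qquad\qquad L=-\langle\nabla H,\nabla\,\cdot\,\rangle\quad\text{if }\beta=\infty,
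\]
where $\Delta$ and $\nabla$ are the spherical Laplacian and gradient. These are \emph{Langevin dynamics} and \emph{gradient descent}. We write $Q_x$ for the law of $X$ started at $x$, and $\prob$ for the law of $H_0$. Putting $\lambda=0$ gives the \emph{pure noise} dynamics, whose generator we call $L_0$.

\subsection{Recovery from the volume measure}
Let $\vol$ and $\vol^+$ be the uniform probability measures on $\cS^N$ and on $\cS^N\cap\{x_1>0\}$.

\begin{theorem}\label{thm:main}
Fix $\xi$, $\beta\in(0,\infty]$, $k\geq1$ and $\eps,T_0>0$. Suppose that either
\begin{enumerate}
\item $k\geq2$ and $\lambda=N^\alpha$ with $\alpha>\frac{k-2}{2}$, or
\item $k<2$ and $\lambda$ is a constant larger than some $\lambda_0(\xi,\beta,k,\eps,T_0)$.
\end{enumerate}
Then, for $\mu_N=\vol^+$ and every $T\geq T_0$,
\begin{equation}\label{eq:recovery}
\lim_{N\to\infty}\int Q_x\Big(\min_{t\in[T_0,T]}m(X_t)\geq1-\eps\Big)\,d\mu_N(x)=1\qquad\prob\text{-a.s.}
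\end{equation}
\end{theorem}

This contains \cite[Theorem~2.1]{BGJ20}. That statement leaves out $k=2$ and does not let one prescribe $T_0$. In case (2) it assumes $\beta<\infty$ and asks only for a small positive correlation, which follows here by taking $\eps=1/2$ and $T_0=1$.

\subsection{Thresholds for general initial data}
The following conditions on random probability measures $\mu_N$ on $\cS^N$ are those of \cite{BGJ20}.

\begin{definition}
The sequence $\mu_N$ satisfies \textbf{Condition 1 at level $n$} if, for each $\delta>0$,
\[
\mu_N\Big(\max_{0\leq\ell<n}|L_0^\ell m|\leq N^{-\frac12+\delta}\Big)\to1\qquad\prob\text{-a.s.}
\]
For $n=\infty$ we mean the weak form of the condition: for each $\delta,T>0$,
\[
\mu_N\Big(\sup_{t\leq T}|e^{tL_0}L_0m|\leq N^{-\frac12+\delta}\Big)\to1\qquad\prob\text{-a.s.}
\]
It satisfies \textbf{Condition 2} if $\lim_{\eta\to0}\limsup_N\mu_N(x_1<\eta)=0$ almost surely, and \textbf{Condition 2$'$} if $\mu_N(x_1\leq N^{-\delta})\to0$ in probability for each $\delta>0$.
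\end{definition}

\begin{theorem}\label{thm:general}
Let $\mu_N$ satisfy Condition~1 at level $n\in\{1,2,\dots,\infty\}$ and Condition~2. Then Theorem~\ref{thm:main} holds for $\mu_N$, provided that $\alpha>\frac{k-2}2+\frac1{2n}$ in case (1) and $k<2-\frac1n$ in case (2). With Condition~2$'$ in place of Condition~2, the limit \eqref{eq:recovery} holds in probability.
\end{theorem}

This contains \cite[Theorems~2.4 and~2.5]{BGJ20}. It is proved in Section~\ref{sec:general}.

\subsection{Refutation below the threshold}
For $\beta<\infty$, let $d\pi_0\propto e^{-\beta H_0}d\!\vol$ be the pure noise Gibbs measure, and let $\pi_0^+=\pi_0(\,\cdot\mid x_1>0)$. For completeness, Section~\ref{sec:refutation} gives a direct proof of the following result, which contains \cite[Theorem~2.10]{BGJ20}.

\begin{theorem}\label{thm:refutation}
Fix $\xi$, $\beta\in(0,\infty)$ and $k>2$, and let $\lambda=N^\alpha$ with $\alpha<\frac{k-2}2$. For all small $\eps>0$, with $T=\exp(N^{2\eps}/7)$,
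\[
\limsup_{N\to\infty}\frac1{N^{2\eps}}\log\int Q_x\Big(\max_{t\leq T}m(X_t)\geq2N^{-\frac12+\eps}\Big)\,d\pi_0^+(x)<-\frac17\qquad\prob\text{-a.s.}
\]
\end{theorem}

\subsection{Ideas of proofs}
The drift of $m$ is the sum of a signal term, proportional to $\lambda m^{k-1}(1-m^2)$, and a noise term $L_0m$. The noise term can be of order one. Along the pure noise dynamics $Y$, however, it is of order $N^{-1/2}$, because $Y$ has no preferred direction.

Let $A_t$ be the total push that the signal has given to $X$ by time $t$. A common rotation does not change the distance between two points, so after scaling to the unit sphere, $|X_t-Y_t|=O(A_t)$. Replacing $X$ by $Y$ in the time integral of the noise term therefore costs $O(tA_t)$. Meanwhile the signal has added a fixed fraction of $A_t$ to the correlation. For $t$ below a small constant the gain beats the cost, and so $m$ grows as it would without $H_0$, up to a constant factor in the speed.

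\section{Preliminaries: regularity, random rotations and isotropy}\label{sec:prelim}

From now on we divide space by $\sqrt N$, keeping the same time scale and the same names for all objects. Thus the dynamics lives on the unit sphere $\bS\subset\R^N$ and $m(x)=x_1$. We write $D$ for the Euclidean derivative, and $\|\cdot\|$ for the maximum of a multilinear form over unit vectors. The letter $Q$ denotes probability over the initial point and the Brownian motion, with $H_0$ fixed.

We use three textbook facts about a uniform point $\Theta$ of $\bS$ (see \cite{Ball97,Ver18}). The variable $\sqrt N\,\Theta_1$ converges in law to a standard Gaussian, and for integers $q\geq1$ and reals $y>0$,
\begin{equation}\label{eq:sphere}
\E\,\Theta_1^{2q}\leq(2q-1)!!\,N^{-q},\qquad\qquad\vol(|m|>y)\leq2e^{-Ny^2/2}.
\end{equation}

\subsection{Regularity of the noise}
We may realize the noise as
\[
H_0=NV,\qquad V(x)=N^{-1/2}\sum_pa_p\,G_p(x,\dots,x),
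\]
where the $G_p$ are independent $p$-tensors of independent standard Gaussians. The joint law for different $N$ is irrelevant, since our almost sure estimates come from summable bounds. The next lemma is the usual net argument.

\begin{lemma}\label{lem:reg}
Almost surely, the event $\cG=\{\|G_p\|\leq6p\sqrt N\text{ for all }p\geq1\}$ holds for all large $N$. On $\cG$, for each $j\geq1$, we have $\sup_{|x|\leq1}\|D^jV(x)\|\leq6\sum_p|a_p|p^{j+1}<\infty$.
\end{lemma}

\begin{proof}
The sphere has a $\frac1{2p}$-net with at most $(1+4p)^N\leq e^{2pN}$ points. By multilinearity, $\|G_p\|$ is at most twice the maximum of $G_p$ over $p$-tuples from the net. Each of these values is a standard Gaussian, so $\prob(\|G_p\|>6p\sqrt N)\leq e^{2p^2N-9p^2N/2}$. This is summable over $p$ and $N$. For the second claim, differentiate term by term and note that $a_p$ decays geometrically.
\end{proof}

\subsection{Coupling by common rotations}
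Set $(\bar\beta,\sigma)=(\beta,1)$ if $\beta<\infty$, and $(\bar\beta,\sigma)=(1,0)$ if $\beta=\infty$. Put
\[
\kappa=\bar\beta k\lambda,\qquad b(x)=-\bar\beta(I-xx^{\mathsf T})DV(x),\qquad F(x)=b(x)-\sigma\tfrac{N-1}{N}\,x,\qquad f=(F,e_1).
\]
By Lemma~\ref{lem:reg} with $j=1,2$, there is a $K=K(\xi,\beta)$ such that on $\cG$ the fields $DV$, $b$ and $F$ are bounded by $K$ and $K$-Lipschitz on the unit ball.

Let $W_t$ be an antisymmetric $N\times N$ matrix whose entries above the diagonal are independent standard Brownian motions. For each $z\in\R^N$,
\begin{equation}\label{eq:W}
(z,W_tz)=0,\qquad\qquad\operatorname{Cov}(W_tz)=t\,\big(|z|^2I-zz^{\mathsf T}\big).
\end{equation}
Writing $m_t=m(X_t)$, consider the It\^o equations
\begin{align}
dY_t&=F(Y_t)\,dt+\sigma\sqrt{2/N}\,dW_t\,Y_t,\label{eq:Y}\\
dX_t&=F(X_t)\,dt+\sigma\sqrt{2/N}\,dW_t\,X_t+\kappa\,m_t^{k-1}(e_1-m_tX_t)\,dt.\label{eq:X}
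\end{align}
The difference $F-b$ is exactly the It\^o correction. In Stratonovich form all the vector fields are therefore tangent to $\bS$, and the solutions stay there. By \eqref{eq:W}, the generator of $Y$ is
\begin{equation}\label{eq:L0}
g\mapsto\frac\sigma N\tr\big((I-xx^{\mathsf T})D^2g\big)+(F,Dg)=\frac\sigma N\Delta_{\bS}\,g+(b,Dg),
\end{equation}
which is $L_0$ in the present scaling. In particular $f=L_0m$. Likewise $X$ has generator $L$.

The coefficients of \eqref{eq:X} are smooth on $\{m>0\}$, so from a point $x$ of this set there is a unique strong solution, with law $Q_x$, until $m_t$ vanishes. In the recovery proofs we stop $X$ at that time. On the event of success it will not occur before $T$.

The first coordinate of \eqref{eq:X} reads
\begin{equation}\label{eq:m}
m_t=m_0+\int_0^t(1-m_s^2)\,dA_s+\int_0^tf(X_s)\,ds+M_t,\qquad A_t=\int_0^t\kappa\,m_s^{k-1}ds,
\end{equation}
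where $M$ is a martingale with $\langle M\rangle_t\leq2t/N$. Let $M_t^*=\max_{s\leq t}|M_s|$. For every $H_0$ and every initial law, Doob's inequality gives
\begin{equation}\label{eq:doob}
Q(M_t^*\geq y)\leq\frac{2t}{Ny^2}\,.
\end{equation}

\begin{lemma}\label{lem:distance}
On $\cG$, we have $|X_t-Y_t|\leq e^{Kt}\big(|X_0-Y_0|+A_t\big)$.
\end{lemma}

\begin{proof}
The Brownian term of $U=X-Y$ is $\sigma\sqrt{2/N}\,dW\,U$. By \eqref{eq:W}, $|U|^2$ has no martingale part, and its It\^o term $2\sigma\frac{N-1}N|U|^2dt$ cancels the contribution of $F-b$. Since $|e_1-m_tX_t|\leq1$,
\[
\tfrac12\tfrac{d}{dt}|U_t|^2=\big(U_t,\ b(X_t)-b(Y_t)+\dot A_t\,(e_1-m_tX_t)\big)\leq K|U_t|^2+\dot A_t|U_t|.
\]
Apply Gronwall's inequality to $(|U_t|^2+\eta)^{1/2}$ and let $\eta\to0$.
\end{proof}

\subsection{Isotropy of the pure noise dynamics}

\begin{lemma}\label{lem:null}
Let $Y_0\sim\vol^+$ and $\delta>0$. Then, $\prob$-almost surely,
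\begin{equation}\label{eq:null}
Q\Big(\int_0^t|f(Y_s)|\,ds\leq N^{-\frac12+\delta}\sqrt t\ \text{ for all }t\leq1\Big)\to1.
\end{equation}
\end{lemma}

\begin{proof}
As $\vol^+\leq2\vol$, we may take $Y_0\sim\vol$. For an orthogonal matrix $O$, rotate $Y_0$ and every $G_p$ by $O$, and replace $W$ by $OWO^{\mathsf T}$. This preserves their joint law and the event $\cG$, and it turns $F(Y_t)$ into $OF(Y_t)$. Averaged over all the randomness, the vector $\mathbf 1_{\cG}F(Y_t)$ thus has a rotation invariant law. Its length is at most $K$, so by \eqref{eq:sphere} its first coordinate $\mathbf 1_{\cG}f(Y_t)$ has $2q$-th moment at most $C_qN^{-q}$, for every $t$. The inequalities of Markov and Jensen give
\[
\E\Big[\mathbf 1_{\cG}\,Q\Big(\int_0^1f(Y_s)^2ds>N^{-1+2\delta}\Big)\Big]\leq C_qN^{-2q\delta}.
\]
For $q\geq1/\delta$ this is summable in $N$, so the $Q$-probability tends to zero almost surely. Now apply the Cauchy--Schwarz inequality on $[0,t]$.
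\end{proof}

\section{Recovery from the volume measure}\label{sec:recovery}

We start $X$ and $Y$ at the same point. It suffices to take $\eps<1/4$ and prove \eqref{eq:recovery} with $2\eps$ in place of $\eps$. Fix a constant $0<t_0\leq\min(1,T_0)$ with $e^{Kt_0}-1\leq\eps/2$.

\subsection{A comparison inequality}
For $r\in(0,1)$, let the barrier $h$ solve
\[
\dot h=\frac{\eps\kappa}4\,h^{k-1},\qquad h(0)=r.
\]
It increases, and it reaches $1$ at time $t_*=\frac4{\eps\kappa}\int_r^1y^{1-k}dy$.

\begin{lemma}\label{lem:barrier}
Suppose that $\cG$ holds, $t_*\leq t_0$, $m_0\geq2r$, and
\begin{equation}\label{eq:Z}
Z_t:=\int_0^t|f(Y_s)|\,ds+M_t^*<h(t)\qquad\text{for all }t\leq t_*.
\end{equation}
Then there is a time $\tau\leq t_*$ such that $m_\tau\geq1-\eps$ and $m>0$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $m_t\geq1-\eps$ or $m_t\leq h(t)$. Since $h(t_*)=1$, we have $\tau\leq t_*$. Before $\tau$ we have $1-m_t^2\geq\eps$ and $m_t\geq h(t)$, and the latter gives $A_\tau\geq\frac4\eps(h(\tau)-r)$. By Lemma~\ref{lem:distance},
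\[
\int_0^\tau|f(X_s)-f(Y_s)|\,ds\leq\int_0^\tau Ke^{Ks}A_s\,ds\leq(e^{K\tau}-1)A_\tau\leq\frac\eps2A_\tau.
\]
Inserting these bounds in \eqref{eq:m} yields
\[
m_\tau\ \geq\ m_0+\eps A_\tau-\frac\eps2A_\tau-Z_\tau\ \geq\ 2h(\tau)-Z_\tau\ >\ h(\tau).
\]
By the definition of $\tau$, it follows that $m_\tau\geq1-\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Set $\alpha=0$ in case (2), so that $\vartheta=\alpha-\frac{k-2}2$ is positive in both cases. Fix $0<\delta<\vartheta/(k+5)$ and let
\[
r=N^{-\frac12-\delta},\qquad\rho=N^{-\frac12+\delta},\qquad t_1=N^{-5\delta}.
\]
From the formula for $t_*$,
\begin{equation}\label{eq:tstar}
t_*\leq\frac{4r^{2-k}\log(1/r)}{\eps\kappa}=O(N^{-\vartheta+k\delta})\ \text{ in case (1)},\qquad t_*\leq\frac4{\eps\kappa(2-k)}\ \text{ in case (2)}.
\end{equation}
Taking $N$ large in case (1), and $\lambda_0$ large in case (2), we thus have $t_*\leq t_0$ and also $2^{1-k}\eps\kappa\geq K$.

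Fix a realization of the noise for which $\cG$ holds for large $N$ and \eqref{eq:null} holds. We work on the intersection of the event in \eqref{eq:null} with
\begin{equation}\label{eq:good}
\big\{m_0\geq2r,\quad M_{t_1}^*\leq\rho\sqrt{t_1},\quad M_1^*\leq\rho,\quad M_T^*<\eps/2\big\}.
\end{equation}
Its $Q$-probability tends to one, by \eqref{eq:doob} and the Gaussian limit of $\sqrt N\,\Theta_1$. We claim that on this event, for $N$ large,
\begin{equation}\label{eq:claim}
\rho\sqrt t+M_t^*<\tfrac12h(t)\qquad\text{for all }t\leq t_*.
\end{equation}
If $t\leq t_1$, the left side is at most $2\rho\sqrt{t_1}=o(r)$, while $h(t)\geq r$. If $t_1<t\leq t_*$, the left side is at most $2\rho$, while for some constant $c>0$,
\[
h(t)\geq\frac{\eps\kappa}4\,r^{k-1}t_1=c\,N^{\vartheta-(k+5)\delta}\rho\gg\rho.
\]
This proves \eqref{eq:claim}, and with \eqref{eq:null} it gives \eqref{eq:Z}. By Lemma~\ref{lem:barrier}, $m_\tau\geq1-\eps$ at some time $\tau\leq T_0$.

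Finally, whenever $m_t\in[1-2\eps,1-\eps]$, the drift in \eqref{eq:m} is at least $2^{1-k}\eps\kappa-K\geq0$. To cross this interval downwards before time $T$, the martingale $M$ would have to drop by $\eps$, which \eqref{eq:good} forbids. Hence $m_t\geq1-2\eps$ throughout $[\tau,T]$. \qed

\section{Recovery under Conditions 1 and 2}\label{sec:general}

The initial law entered the proof only through Lemma~\ref{lem:null} and the bound $m_0\geq2r$. Condition~1 provides a substitute for the lemma.

\begin{lemma}\label{lem:null-general}
Let $Y_0\sim\mu_N$, where $\mu_N$ satisfies Condition~1 at level $n$. There is a $C=C(\xi,\beta,n)$ such that for each $\delta>0$, $\prob$-almost surely,
\[
Q\Big(\int_0^t|f(Y_s)|\,ds\leq N^{-\frac12+\delta}\sqrt t+Ct^n\ \text{ for all }t\leq1\Big)\to1.
\]
For $n=\infty$ the term $Ct^n$ is absent.
\end{lemma}

\begin{proof}
Work on $\cG$, and write $P_t=e^{tL_0}$ and $\rho'=N^{-1/2+\delta/2}$. We bound the fluctuation and the mean of $f(Y_t)$ in turn.

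Lemma~\ref{lem:distance} with $\kappa=0$, where no stopping is needed, shows that the smooth function $P_tf$ is $Ke^{Kt}$-Lipschitz. For $t\leq1$, the martingale $(P_{t-s}f(Y_s))_{s\leq t}$ therefore has quadratic variation at most $2K^2e^{2K}/N$. This bounds the variance of $f(Y_t)$ given $Y_0$. By Markov's inequality, with $Q$-probability tending to one,
\[
\int_0^1\big(f(Y_s)-P_sf(Y_0)\big)^2ds\leq\rho'^2.
\]

If $n=\infty$, Condition~1 says that $\sup_{s\leq1}|P_sf(Y_0)|\leq\rho'$ with probability tending to one. If $n<\infty$, Taylor's formula and Condition~1 give, with probability tending to one and for all $s\leq1$,
\[
|P_sf(Y_0)|\leq\sum_{\ell=1}^{n-1}|L_0^\ell m(Y_0)|+s^{n-1}\sup|L_0^nm|\leq n\rho'+s^{n-1}\sup|L_0^nm|.
\]
To bound the supremum, extend $L_0$ to the unit ball by the first expression in \eqref{eq:L0}, and let $[g]_j=\max_{i\leq j}\sup_{|x|\leq1}\|D^ig(x)\|$. The quantity $\frac1N\tr D^2g$ is an average of second directional derivatives, and the derivatives of $F$ are bounded by Lemma~\ref{lem:reg}. So the product rule gives $[L_0g]_j\leq C_j[g]_{j+2}$ uniformly in $N$. (This is a form of the ladder relations of \cite{BGJ20}.) Iterating, $\sup|L_0^nm|\leq C$.

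Integrate the two bounds over $[0,t]$, using Cauchy--Schwarz for the fluctuation. The lemma follows, since $\rho'=o(N^{-1/2+\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Repeat Section~\ref{sec:proof} with Lemma~\ref{lem:null-general} in place of Lemma~\ref{lem:null}. The probability $\mu_N(m<2r)$ tends to zero almost surely under Condition~2, and in probability under Condition~2$'$. In view of \eqref{eq:claim}, we need only check that $Ct^n\leq h(t)/2$ on $[0,t_*]$ when $n$ is finite.

In case (1), the hypothesis is $n\vartheta>1/2$. For small $\delta$, \eqref{eq:tstar} then gives $t_*^n=o(r)$, and $h\geq r$.

In case (2), let $\theta=2-k>1/n$. Condition~1 passes to lower levels, so we may take $n$ to be the least integer above $1/\theta$, which depends only on $k$. For $t\leq t_*\leq1$,
\[
h(t)=\big(r^\theta+\theta\eps\kappa t/4\big)^{1/\theta}\geq(\theta\eps\kappa/4)^{1/\theta}\,t^n\geq2Ct^n
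\]
once $\lambda_0$ is large enough.
\end{proof}

\section{Obstructions to recovery}\label{sec:refutation}

As in \cite{BGJ20}, the obstruction is that near the equator the spike hardly changes the Gibbs measure. We turn this into an exit time bound with one test function.

\begin{proof}[Proof of Theorem~\ref{thm:refutation}]
Let $R=N^{-1/2+\eps}$, with $\eps<1/2$ so small that $N\lambda R^k\to0$. Work on $\cG$, with $N$ large. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$, and set
\[
\tilde H=H_0-N\lambda\,m^k\chi\big(m/(2R)\big),\qquad g=1-\chi(m/R).
\]
Let $\tilde L$ and $\tilde\pi$ be the generator and the Gibbs measure of $\tilde H$. The dynamics for $H$ and $\tilde H$ agree until the hitting time $\tau$ of $\{|m|\geq2R\}$, a set on which $g=1$. Since $\sup|\tilde H-H_0|\to0$, the measures $\tilde\pi$ and $\pi_0$ are within a factor $2$ of each other.

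We have $|\tilde Lm|\leq K+O(\lambda R^{k-1})=O(1)$, so $|\tilde Lg|=O(R^{-1}+N^{-1}R^{-2})\leq N$. Both $g$ and $\tilde Lg$ vanish on $\{|m|\leq R\}$. Apply Dynkin's formula at time $\tau\wedge T$ to the $\tilde H$-dynamics started from its stationary law $\tilde\pi$. This gives
\begin{equation}\label{eq:dynkin}
\int Q_x(\tau\leq T)\,d\pi_0\leq2\int\big(g+T|\tilde Lg|\big)\,d\tilde\pi\leq4(1+NT)\,\pi_0(|m|>R).
\end{equation}
By isotropy, $\E\pi_0=\vol$. So \eqref{eq:sphere}, Markov's inequality and the Borel--Cantelli lemma show that almost surely $\pi_0(|m|>R)\leq\exp(-N^{2\eps}/3)$ for large $N$.

It remains to pay for the conditioning on $\{m>0\}$. Let $y=N^{-1/2+\eps/2}$ and $E=\{|m|\leq y,\ |\partial_1V|\leq y\}$. For $x\sim\pi_0$, the bounded vectors $x$ and $\mathbf 1_{\cG}DV(x)$ have rotation invariant laws after averaging over the noise. As in Lemma~\ref{lem:null}, the moment bound in \eqref{eq:sphere} then gives $\pi_0(E)\to1$ almost surely. The reflection $x\mapsto x-2x_1e_1$ preserves volume and exchanges the hemispheres. By Taylor's formula, at points of $E$ it changes $H_0=NV$ by at most $2(1+K)Ny^2=O(N^\eps)$. One of the two halves of $E$ has mass at least $1/4$, and in either case
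\[
\pi_0(m>0)\geq\tfrac14e^{-O(N^\eps)}.
\]
Divide \eqref{eq:dynkin} by this quantity. The upper limit in the theorem is then at most $\frac17-\frac13<-\frac17$.
\end{proof}

\end{document}
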